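\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4-1}

\begin{document}

\title{Anomalous Localization with Absorption: Transmission Statistics of Lossy L\'evy Waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the transmission statistics of a single-mode L\'evy waveguide with absorption. The spacings between scatterers have a power-law tail with exponent $0<\alpha<1$, energy is lost both in the walls and in the scatterers, and no random-phase assumption is made. We prove that in long waveguides the distribution of the transmission $T$ is determined by $\alpha$, $\langle-\ln T\rangle$, and two measurable losses, uniformly in the strength of scattering and absorption. All its moments follow from a continued fraction, and the known two-parameter distribution is its lossless limit. Wall losses enter through a fractional power of the attenuation constant and cannot be removed by rescaling $T$. We also obtain the exact amplitude of the power law of $\langle T\rangle$. It is nonuniversal for strong scatterers and universal for weak ones, for which $\langle T\rangle\langle-\ln T\rangle\to\pi\sin(\pi\alpha)/(6\alpha)$ in the absence of losses.
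\end{abstract}

\maketitle

Multiple scattering in a one-dimensional random medium normally makes the transmission $T$ decay exponentially with the length $L$ \cite{anderson}. The decay is much slower when the distances between scatterers have a power-law tail with exponent $\alpha<1$. For such L\'evy disorder, Falceto and Gopar \cite{falceto} predicted $\langle-\ln T\rangle\propto L^\alpha$, $\langle T\rangle\propto L^{-\alpha}$, and a distribution of $T$ that depends only on $\alpha$ and $\langle-\ln T\rangle$. Fern\'andez-Mar\'in {\it et al.} \cite{source} observed this distribution in microwave waveguides loaded with dielectric slabs.

The theory of Refs.~\cite{falceto,source} averages the weak-scattering distribution of Mel'nikov \cite{melnikov} over a random number of scatterers. The same averaging has been applied to multichannel wires \cite{amanatidis}, intensity profiles \cite{ma}, and delay times \cite{razo}. Additive and incoherent models were solved in Refs.~\cite{boose,beenakker}. For the lossless wave equation at fixed scattering strength, Cranston, Molchanov, and Squartini \cite{cranston} proved a limit law for the logarithm of the transfer-matrix norm on the scale $L^\alpha$.

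Real waveguides absorb. In Ref.~\cite{source} the main discrepancy between theory and experiment was attributed to losses, which were included by multiplying $T$ by a constant, and a better model was left open. For ordinary disorder the effect of absorption is well understood \cite{berezinskii,freilikher,fouque}. Those results cannot simply be averaged over the number of scatterers, because the loss in a round trip depends on the length of the gap, and L\'evy gaps occur on all scales.

In this Letter we solve the lossy problem, starting from the exact multiple-scattering recursion. We find the limiting transmission distribution for arbitrary wall and slab losses and prove that it holds uniformly in the scattering strength. We then treat separately the rare, highly transmitting samples that dominate $\langle T\rangle$. This gives the exact amplitude of the power law and shows where universality ends.

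{\it Theoretical model}.- We consider a single-mode waveguide of length $L$ at a fixed wave number $k>0$. Identical thin slabs are placed at $S_n=d_1+\dots+d_n$, and $N=N(L)$ is the number of slabs with $S_n\le L$. The spacings are independent, with a bounded density $\rho(d)\sim c/d^{1+\alpha}$, $0<\alpha<1$. With $\ell^\alpha=c\,\Gamma(1-\alpha)/\alpha$, their Laplace transform obeys $1-\hat\rho(\omega)\sim(\ell\omega)^\alpha$ as $\omega\to0$.

The walls attenuate the intensity by $e^{-\sigma d}$ over a distance $d$. Each slab consists of a lossless reflector of reflectance $R=\epsilon^2$, preceded by an absorbing film that transmits a fraction $e^{-a}$ of the intensity. The scattering phases of a slab add a constant $\beta$ to each round trip. If $z_n$ is the reflection amplitude of the first $n$ slabs seen from the right, summing all multiple reflections gives
\begin{gather}
w_n=\zeta_nz_{n-1},\qquad \zeta_n=e^{i\beta-a+(2ik-\sigma)d_n},\nonumber\\
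z_n=\frac{\epsilon+w_n}{1+\epsilon w_n},\qquad
\tau_n=\frac{e^{-a}(1-R)}{|1+\epsilon w_n|^2}\,\tau_{n-1},
\label{rec}
\end{gather}
with $z_0=0$ and $\tau_0=1$. The transmission is $T=e^{-\sigma L}\tau$, where $\tau=\tau_N$. By induction,
\begin{equation}
\tau_n\le e^{-an}(1-|z_n|^2).
\label{flux}
\end{equation}
We write $X_n=-\ln\tau_n$, $\gamma=\lim\langle X_n\rangle/n$, and $u=R+a$. We allow any $\beta$, any $\sigma\ge0$, $0<R\le R_0$, and $0\le a\le a_0$, where $R_0<1$ and $a_0>0$ are arbitrary but fixed. ``Uniformly'' refers to these four variables.

Besides $\alpha$, the statistics will depend on
\begin{equation}
\xi=\langle-\ln T\rangle-\sigma L,\qquad \eta=\sigma L,\qquad f=\frac{a\langle N\rangle}{\xi}.
\end{equation}
Thus $\eta$ is the loss of the empty waveguide, and $f\in[0,1]$ is the fraction of $\xi$ due to direct absorption in the slabs. We set $g=\Gamma(1+\alpha)\xi$. For $q=1,2,\dots$, let
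\begin{align}
B_m&=(1-f)\,m(m+q-1),\nonumber\\
V_m&=(p+2\eta m)^\alpha/g+f(2m+q),
\label{BV}
\end{align}
and
\begin{equation}
Z_q=\cfrac{1}{V_0+B_1-\cfrac{B_1^2}{V_1+B_1+B_2-\cfrac{B_2^2}{V_2+B_2+B_3-\cdots}}}\,.
\label{cf}
\end{equation}
This is the input resistance of a ladder with series conductances $B_m$ and shunts $V_m$. We define $M_q(\xi,\eta,f)$ by
\begin{equation}
\int_0^\infty e^{-pv}M_q(\xi v^\alpha,\eta v,f)\,dv=\frac{p^{\alpha-1}}{g}\,Z_q ,
\label{main}
\end{equation}
the integrand being continuous in $v>0$. Our results are the following.

(I) For all $\xi>0$, $\eta\ge0$, and $0\le f\le1$, the $M_q$ are the moments of a unique distribution $\mathcal P$ of $\tau$ on $(0,1]$. There is a function $\delta(L)\to0$ such that, uniformly and for every $h$ with $|h'|\le1$,
\begin{equation}
\big|\langle h(\ln\tau)\rangle-\langle h(\ln\tau)\rangle_{\mathcal P}\big|\le\delta(L)\,(1+\xi).
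\label{I}
\end{equation}

(II) As $\xi\to\infty$, uniformly and for all measurable $|h|\le1$,
\begin{equation}
\xi\,\langle\tau h(\tau)\rangle=\frac{\sin\pi\alpha}{\pi\alpha}\;\gamma\sum_{n\ge0}\langle\tau_nh(\tau_n)\rangle+o(1).
\label{II}
\end{equation}

(III) If $L\to\infty$ and $u\to0$, in any manner, then $\langle\tau^q\rangle/M_q\to1$ for each $q$. If $\xi\to\infty$ while $f$ and $\mu=(2\eta)^\alpha/g$ converge ($\mu=\infty$ is allowed), then
\begin{equation}
\xi M_q\to\frac{\sin\pi\alpha}{\pi\alpha}\,Z_q\Big|_{V_m=\mu m^\alpha+f(2m+q)} ,
\label{III}
\end{equation}
where $V_0=fq$ in all cases.

{\it Derivation}.- Below, $C$ and the constants in $O(\cdot)$ depend only on $k$, $\rho$, $R_0$, $a_0$, and on moment indices where these occur. Since $\rho$ is a density, $\sup_{\omega\ge0}|\hat\rho(\omega-2ikj)|<1$ for each integer $j\ne0$. In particular, $\phi=\langle\zeta\rangle$ and $\phi'=\langle\zeta^2\rangle$ stay uniformly inside the unit circle, and $\kappa=\mathrm{Re}[(1+\phi)/(1-\phi)]$ lies between $1/C$ and $C$.

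We first establish three estimates for a fixed number of slabs:
\begin{gather}
u/C\le\gamma\le Cu,\qquad\gamma=a+\kappa R+O(\epsilon^3),\label{gamma}\\
\big\langle\max_{j\le n}|X_j-\gamma j|^2\big\rangle^{1/2}\le C\big[(un)^{1/2}+(un)^{6/7}\big],\label{conc}\\
\big\langle\sup_{j\ge n}\tau_j^{1/4}\big\rangle\le Ce^{-un/C}.\label{decay}
\end{gather}
They follow from two representations of $X_n$, one useful for weak slabs and the other for strong ones.

For the first, Eq.~(\ref{rec}) gives
\begin{align*}
X_j-X_{j-1}&=a+R+2\epsilon\,\mathrm{Re}\,w_j-R\,\mathrm{Re}\,w_j^2+O(\epsilon^3),\\
z_j&=w_j+\epsilon(1-w_j^2)+O(\epsilon^2).
\end{align*}
The quantities $w_j-\phi z_{j-1}$ and $w_j^2-\phi'z_{j-1}^2$ are bounded martingale differences. Summing them over $j\le n$ shows that, up to martingales with bounded increments,
\begin{align*}
(1-\phi')\textstyle\sum w_j^2&=O(1+n\epsilon),\\
(1-\phi)\textstyle\sum w_j&=\phi\epsilon\big(n-\textstyle\sum w_j^2\big)+O(1+n\epsilon^2).
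\end{align*}
Therefore
\begin{equation}
X_n=(a+\kappa R)n+\epsilon W_n+O(\epsilon+n\epsilon^3),
\label{mart}
\end{equation}
where $W_n$ is a real martingale with $W_0=0$ and increments bounded by $C$.

For the second, we cut the sample at the gap $d_{n+1}$. The product of the subsequent factors $1+\epsilon w_j$ is an affine function of $w_{n+1}$ with no zero in the closed unit disk. This gives the Fabry-P\'erot formula
\begin{equation}
\tau_{n+n'}=\frac{\tau_n\,\tau'}{|1+r\zeta_{n+1}|^2},\qquad|r|\le1 .
\label{fp}
\end{equation}
Here $\tau'$ is independent of $\tau_n$ and distributed as $\tau_{n'}$, and $\tau_n$, $\tau'$, $r$ do not involve $d_{n+1}$. Now $|1+ye^{i\theta}|\ge|\cos(\theta/2)|$ for $0\le y\le1$, and the maxima of $\rho$ over successive intervals of length $\pi/k$ are summable. Averaging over $d_{n+1}$ alone, we obtain
\begin{equation}
\langle|1+r\zeta|^{-1/2}\rangle\le C_0,\qquad\langle\ln^2|1+r\zeta|\rangle\le C_0,
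\label{c0}
\end{equation}
with $C_0$ depending only on $k$ and $\rho$. Hence $\langle X_n\rangle$ is additive up to a bounded error, so that $\gamma$ exists and $|\langle X_n\rangle-\gamma n|\le2\sqrt{C_0}$. The Efron-Stein inequality \cite{efron} bounds the variance of $X_n$ by the sum of its mean conditional variances with respect to the individual gaps. Thus $\mathrm{var}\,X_n\le Cn$.

Equation (\ref{mart}) proves Eq.~(\ref{gamma}), except for the lower bound when $R$ exceeds a small constant $R_1$. On the compact set $R_1\le R\le R_0$, $a\le a_0$, $\sigma\in[0,\infty]$, $\beta\in[0,2\pi]$, the function $\gamma$ is a uniform limit of continuous functions. It is therefore enough to show that $\gamma>0$. This is clear if $a>0$ or $\sigma=\infty$. For $a=\sigma=0$ we use Furstenberg's theorem \cite{furstenberg}: bounded independent, identically distributed matrices in $SL(2,\mathbb R)$ have a positive Lyapunov exponent if they generate a noncompact group that preserves no finite set of lines. It applies for every $k\ne0$, because the transfer matrix is a fixed hyperbolic matrix times a rotation whose angle has full support, and $1/\tau_n$ is comparable to the squared norm of the product. For $a=0$ and $\sigma>0$, $X_n/n$ is a uniformly bounded harmonic function of $2k+i\sigma$ at fixed $R$ and $\beta$. So $\gamma$ is the Poisson integral of its positive lossless values.

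By Eq.~(\ref{mart}) and Doob's inequality, the left side of Eq.~(\ref{conc}) is at most $C[(Rn)^{1/2}+\epsilon Rn]$. It is also at most $Cn^{2/3}$, as is seen by applying the variance bound on a grid of spacing $n^{2/3}$, since $X_j$ has bounded increments. We use the first bound if $\epsilon\le(Rn)^{-1/7}$ and the second otherwise. This proves Eq.~(\ref{conc}).

To prove Eq.~(\ref{decay}) for $R\le R_1$, we note that $Y_j=\exp(-2\theta\epsilon W_j-C\theta^2Rj)$ is a positive supermartingale, so that $\langle\sup_jY_j^{1/2}\rangle\le2$. For a small fixed $\theta\le1/4$, Eq.~(\ref{mart}) gives $\tau_j^{1/4}\le\tau_j^\theta\le Ce^{-uj/C}Y_j^{1/2}$, as required. For $R\ge R_1$, Eqs.~(\ref{fp}) and (\ref{c0}) give
\begin{equation}
\langle\tau_{n+n'}^{1/4}\rangle\le C_0\langle\tau_n^{1/4}\rangle\langle\tau_{n'}^{1/4}\rangle .
\label{sub}
\end{equation}
By Eqs.~(\ref{gamma}) and (\ref{conc}), $C_0\langle\tau_{n_0}^{1/4}\rangle\le1/2$ for a fixed $n_0$. Thus $\langle\tau_j^{1/4}\rangle$ decays exponentially, and we sum over $j\ge n$.

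Next we derive the continued fraction. We use a hierarchy of moments of the reflection amplitude, an idea due to Berezinskii \cite{berezinskii}. For $\omega\ge0$, let
\begin{align*}
G_{mm'}&=\sum_{n\ge0}\langle e^{-\omega S_n}\tau_n^q\,z_n^m\bar z_n^{m'}\rangle,\\
\phi_{mm'}&=e^{-qa}\langle e^{-\omega d}\zeta^m\bar\zeta^{m'}\rangle,\qquad H_{mm'}=\phi_{mm'}G_{mm'}.
\end{align*}
By Eq.~(\ref{decay}), $|G_{mm'}|\le C/u$. A reflector replaces $w^m$ by $(1-R)^{q/2}(1+\epsilon w)^{-q-m}(\epsilon+w)^m$. This is the action of a one-parameter group, with parameter $\mathrm{artanh}\,\epsilon$ and generator $(1-w^2)\partial_w-qw$. Taylor expansion on $|w|\le1$ gives
\begin{equation}
G_{mm'}=\delta_{m0}\delta_{m'0}+\big[(1+\epsilon\mathcal D+\tfrac12R\mathcal D^2)H\big]_{mm'}+O(\epsilon^3/u),
\label{hier}
\end{equation}
where
\begin{align*}
(\mathcal DH)_{mm'}={}&mH_{m-1,m'}-(m+q)H_{m+1,m'}\\
&+m'H_{m,m'-1}-(m'+q)H_{m,m'+1}.
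\end{align*}
For $m\ne m'$, $\phi_{mm'}$ is bounded away from 1, so $G_{mm'}=O(\epsilon/u)$. Defining $J_m=(m+1)H_{mm}-(m+q)H_{m+1,m+1}$, we then have $(\mathcal DH)_{m+1,m}=J_m+O(\epsilon/u)$ and
\[
H_{m+1,m}=\frac{\epsilon\,\phi_{m+1,m}}{1-\phi_{m+1,m}}\,J_m+O(R/u).
\]
Substituting both in the diagonal part of Eq.~(\ref{hier}), and using $\epsilon^3/u\le\epsilon$, we find
\begin{align}
(1-\phi_{mm})G_{mm}={}&\delta_{m0}+R\,m\,\kappa_{m-1}J_{m-1}\nonumber\\
&-R\,(m+q)\,\kappa_mJ_m+O(\epsilon),
\label{diag}
\end{align}
with $\kappa_m=\mathrm{Re}[(1+\phi_{m+1,m})/(1-\phi_{m+1,m})]$. The coefficient on the left is
\begin{equation}
1-\phi_{mm}=1-e^{-(2m+q)a}\hat\rho(\omega+2\sigma m).
\label{shunt}
\end{equation}

Consider a sequence with $u\to0$, $\omega\to0$, $a/\gamma\to f$, and $(1-\phi_{mm})/\gamma\to V_m$, where $V_0<\infty$. We claim that
\begin{equation}
\gamma\,G_{00}\to Z_q .
\label{GZ}
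\end{equation}
Let $\nu_m=\binom{m+q-1}{m}$, and pass to a subsequence along which $\gamma\nu_mG_{mm}\to y_m$ for every $m$. Equation (\ref{gamma}) gives $\kappa R/\gamma\to1-f$. If $V_1=\infty$, Eq.~(\ref{diag}) forces $y_1=0$. Since $\kappa_0-\kappa\to0$, it then yields $y_0=1/(V_0+B_1)=Z_q$. If $V_1<\infty$, then $\sigma\to0$, all $V_m$ are finite, and all $\kappa_m-\kappa\to0$. Equation (\ref{diag}) becomes
\begin{equation}
V_my_m=\delta_{m0}+B_m(y_{m-1}-y_m)-B_{m+1}(y_m-y_{m+1}).
\label{ladder}
\end{equation}
From Eq.~(\ref{flux}), $\nu_m\tau_n^q|z_n|^{2m}\le C_qm^{-1/2}\tau_n^{1/2}$, so $y_m\to0$ by Eq.~(\ref{decay}). The $K$th convergent of Eq.~(\ref{cf}) is the value of $y_0$ obtained by solving Eq.~(\ref{ladder}) for $m<K$ with $y_K$ set to zero. By the maximum principle it differs from the true $y_0$ by at most $y_K$. This proves both the convergence of the continued fraction and Eq.~(\ref{GZ}).

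We now fix the length instead of the number of slabs. Put $\bar n=(L/\ell)^\alpha$ and $F(L)=\mathrm{Prob}(d>L)\sim1/[\Gamma(1-\alpha)\bar n]$. Three results of renewal theory are needed \cite{feller}. As $L\to\infty$, $\langle N\rangle\sim\bar n/\Gamma(1+\alpha)$. The ratio $N/\langle N\rangle$ converges in distribution to the Mittag-Leffler variable $\mathcal M$ of unit mean. Finally, $S_N/L$ has a continuous (generalized arcsine) limit distribution on $(0,1)$. In addition, $\mathrm{Prob}(N\ge n)\le e\,\hat\rho(1/L)^n\le e^{1-n/(C\bar n)}$ for large $L$.

Let $\Lambda=u\bar n$. Splitting the range of $N$ into blocks of length $\bar n$, and using Eq.~(\ref{conc}) and the Cauchy-Schwarz inequality in each block, we get
\begin{equation}
\langle|X_N-\gamma N|\rangle\le C(\Lambda^{1/2}+\Lambda^{6/7}).
\label{rand}
\end{equation}
If $\Lambda\to\infty$, it follows that $\xi\sim\gamma\langle N\rangle$. If $\Lambda$ stays bounded as $L\to\infty$, then $u\to0$. Optional stopping of Eq.~(\ref{mart}) at the stopping time $N+1$ then gives $\xi=\gamma\langle N\rangle+o(1)$ and a bounded $\langle X_N^2\rangle$.

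To prove (I), take any sequence with $L\to\infty$ along which $\xi$, $\eta$, and $f$ converge, infinite limits being allowed. We show that the distribution of $X_N/(1+\xi)$ converges, in the metric defined by the functions $h$ of Eq.~(\ref{I}), to a limit that depends only on the three limiting values. If $\xi\to0$ the limit is concentrated at zero. If $\xi\to\infty$ it is that of $\mathcal M$, by Eq.~(\ref{rand}). In the remaining case $u\to0$, $\gamma\bar n\to g$, and $a/\gamma\to f$. Integrating over the position of the end of the waveguide within the last gap gives the exact identity
\begin{equation}
\int_0^\infty e^{-pv}\langle\tau_{N(vL)}^q\rangle\,dv=\frac{1-\hat\rho(p/L)}{p}\,G_{00}\Big|_{\omega=p/L}.
\end{equation}
By Eq.~(\ref{shunt}), $(1-\phi_{mm})/\gamma$ tends to the $V_m$ of Eq.~(\ref{BV}). By Eq.~(\ref{GZ}), the right side tends to $p^{\alpha-1}Z_q/g$.

For $v<v'$, the averages $\langle\tau^q_{N(vL)}\rangle$ and $\langle\tau^q_{N(v'L)}\rangle$ differ by at most the probability of finding a slab between $vL$ and $v'L$. By the arcsine law, the limit of this probability vanishes as $v/v'\to1$. The averages are thus asymptotically equicontinuous in $v$, and convergence of their Laplace transforms implies convergence at each $v$ to a continuous function. Replacing $L$ by $vL$ replaces the limiting $(\xi,\eta)$ by $(\xi v^\alpha,\eta v)$, which gives Eq.~(\ref{main}). Since $0<\tau\le1$, the moments determine the limit distribution. The bound on $\langle X_N^2\rangle$ excludes an atom at $\tau=0$ and gives convergence in the required metric.

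Every triple $(\xi,\eta,f)$ is attained as such a limit. Indeed, we may take $\sigma=\eta/L$, $a=fg/\bar n$, and $R=(1-f)g/(\kappa_*\bar n)+\bar n^{-2}$, where $\kappa_*$ is the value of $\kappa$ at $a=\sigma=0$. Hence $\mathcal P$ exists. Suppose now that Eq.~(\ref{I}) failed along a sequence, which we may assume to have convergent $(\xi,\eta,f)$. For its $i$th member, choose an auxiliary waveguide of length at least $i$, with $u\le1/i$, that reproduces $\xi$, $\eta$, $f$, and $\mathcal P$ to within $1/i$. By what we have just shown, the original and auxiliary sequences have the same limit, which is a contradiction. This proves (I).

For (II) we have $\Lambda\to\infty$, and $\xi$, $\Lambda$, and $u/F(L)$ are of the same order. We start from
\begin{equation}
\langle\tau h(\tau)\rangle=\sum_{n\ge0}\big\langle\tau_nh(\tau_n)\,F(L-S_n)\,\mathbf 1_{S_n\le L}\big\rangle
\end{equation}
and use the bound $\mathrm{Prob}(S_n>y)\le n\langle\min(d/y,1)\rangle\le Cny^{-\alpha}$. Consider first $S_n\le L/2$, where $F(L-S_n)/F(L)$ is bounded. For $n\le K/u$ with $K$ fixed, $S_n/L\to0$ in probability, so this ratio tends to 1. The terms with $n>K/u$ add at most $Ce^{-K/C}F(L)/u$, by Eq.~(\ref{decay}). Letting $K\to\infty$, this part equals $F(L)\sum_n\langle\tau_nh(\tau_n)\rangle+o(1/\xi)$.

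It remains to bound the contribution of samples with $S_N>L/2$. Let $n_1=\lceil K\ln\Lambda/u\rceil$, with $K$ now a large constant. By Eq.~(\ref{decay}), samples with $N\ge n_1$ contribute $O(\Lambda^{-2})$. Put $t=n_1/\bar n=O(\ln\Lambda/\Lambda)$. If $N<n_1$, consider the first slab beyond $L/2$. Either it lies in $(L-\sqrt t\,L,L]$, or the $n_1$ gaps that follow it add up to more than $\sqrt t\,L$. The first event requires one of $n_1$ gaps, starting before $L/2$, to end in that interval, and has probability at most $Ct^{3/2}$. By the strong Markov property, the second has probability at most
\[
\mathrm{Prob}(S_{n_1}>L/2)\,\mathrm{Prob}(S_{n_1}>\sqrt t\,L)\le Ct^{2-\alpha/2}.
\]
Both are $o(1/\xi)$. Since $\xi F(L)\sim\gamma\sin(\pi\alpha)/(\pi\alpha)$, Eq.~(\ref{II}) follows.

Finally, let $u\to0$ and $\xi\to\infty$, with $f$ and $\mu$ convergent. We apply Eq.~(\ref{II}) with $h=\tau^{q-1}$ and Eq.~(\ref{GZ}) with $\omega=0$. They show that $\xi\langle\tau^q\rangle$ tends to the right side of Eq.~(\ref{III}), which is positive. Auxiliary waveguides chosen as above, now also reproducing $\xi M_q$ to within $1/i$, transfer this limit to $\xi M_q$. If instead $\xi$ stays bounded, $\langle\tau^q\rangle/M_q\to1$ follows from (I) and $\langle\tau^q\rangle\ge e^{-q\xi}$. Every sequence has a subsequence of one of these two kinds, so (III) is proved.

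{\it Results and discussions}.- The role of the losses is clearest after inverting the Laplace transform in Eq.~(\ref{main}). Jump processes are known to represent transmission moments in ordinary layered media \cite{fouque}, and here such a process is coupled to a L\'evy flight. Let $m(s)$ be a random walk that starts at 0 and jumps between $m-1$ and $m$, in either direction, at rate $B_m$. Let $\mathcal S(s)$ be an independent one-sided stable process with $\langle e^{-p\mathcal S(s)}\rangle=e^{-sp^\alpha/g}$. The time $s_*$ at which $\mathcal S$ jumps over 1 is distributed as $\xi\mathcal M$. Then
\begin{equation}
M_q=\Big\langle\delta_{m(s_*),0}\;e^{-\int_{[0,s_*)}[2\eta m\,d\mathcal S+f(2m+q)\,ds]}\Big\rangle .
\label{fk}
\end{equation}
To verify this, replace the level 1 by $v$ and integrate against $e^{-pv}$. The compensation formula for the jump that crosses $v$ \cite{bertoin} gives the factor $p^{\alpha-1}/g$. Averaging over the earlier increments of $\mathcal S$ kills the walk at rate $V_m$. The mean time that the killed walk spends at 0 is $Z_q$.

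First, we consider $\eta=f=0$. Mel'nikov's distribution $p_s(T)$ evolves with the generator $D=\partial_\lambda\lambda(1+\lambda)\partial_\lambda$, where $\lambda=1/T-1$. The functions $e_m=\nu_mT^q(1-T)^m$ sum to 1 and satisfy $De_m=B_m(e_{m-1}-e_m)-B_{m+1}(e_m-e_{m+1})$. The Laplace transforms in $s$ of their averages therefore solve Eq.~(\ref{ladder}) with constant $V_m$ and vanish as $m\to\infty$. Hence the return probability of the walk is $\int T^qp_s(T)\,dT$, and $\mathcal P(T)=\langle p_{\xi\mathcal M}(T)\rangle$. This is the distribution of Refs.~\cite{falceto,source}.

Next, we turn on the losses. For $f<1$, Eq.~(\ref{fk}) shows that every $M_q$ decreases strictly with $\eta$ at fixed $\xi$ and $f$. The factor $e^{-\sigma L}$ has already been removed from $\tau$, so wall losses change the shape of the distribution in addition to rescaling $T$. As $\eta\to\infty$, only walks that never leave 0 survive, and $-\ln\tau$ is distributed as $\xi\mathcal M$. Wall absorption thus drives a crossover from the coherent distribution of Ref.~\cite{source} to that of an additive model \cite{boose}. The two kinds of loss are not interchangeable. Slabs contribute a shunt linear in $m$, as absorption does in ordinary media, while walls contribute a shunt that grows as $m^\alpha$.

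The mean transmission follows from (II):
\begin{equation}
\langle T\rangle\sim\frac{\sin\pi\alpha}{\pi\alpha}\,\frac{A\,e^{-\sigma L}}{\xi},\qquad A=\gamma\sum_{n\ge0}\langle\tau_n\rangle ,
\label{amp}
\end{equation}
with $\xi\sim\gamma(L/\ell)^\alpha/\Gamma(1+\alpha)$. For weak slabs $A\to Z_1$, evaluated as in Eq.~(\ref{III}). Setting the shunts with $m\ge1$ to infinity or to zero gives
\begin{equation}
1\le Z_1\le\pi^2/6
\label{bounds}
\end{equation}
for all losses. For $f=0$, the unshunted ladder has the solution $y_m^0=\sum_{j>m}j^{-2}$. The resolvent identity reads $\pi^2/6-Z_1=\mu\sum_mm^\alpha y_m^0y_m$, with $y_m$ increasing to $y^0_m$ as $\mu\to0$. Therefore
\begin{equation}
Z_1=\frac{\pi^2}{6}-\mu\sum_{m\ge1}m^\alpha(y_m^0)^2+o(\mu).
\end{equation}
The sum converges because $\alpha<1$. The leading correction to the amplitude is thus proportional to $\sigma^\alpha$, and it dominates any linear correction at small loss.

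Without losses, $Z_q=\sum_{m\ge1}[m(m+q-1)]^{-1}$. These numbers are the moments of the density $-T^{-2}\ln(1-T)$. For weak slabs and $\xi\to\infty$ we conclude that
\begin{equation}
\xi\,T\,P(T)\to\frac{\sin\pi\alpha}{\pi\alpha}\;\frac{-\ln(1-T)}{T}
\end{equation}
weakly on $[0,1]$, where $P(T)$ is the transmission distribution. In particular, $\langle T\rangle\langle-\ln T\rangle\to\pi\sin(\pi\alpha)/(6\alpha)$. This equals $\pi/3$ for $\alpha=1/2$ and $\sqrt2\,\pi/9$ for $\alpha=3/4$, the two exponents used in Ref.~\cite{source}. It replaces the estimate of Ref.~\cite{ma}, which approximated the mean of $p_s(T)$ by an exponential in $s$. The ratio $\langle T(1-T)\rangle/\langle T\rangle$ tends to $1-6/\pi^2$ for every $\alpha$.

The condition $u\to0$ in (III) cannot be dropped. For fixed $R$ and $a$, and $\sigma\to\infty$, we have $\tau_n\to e^{-\gamma n}$ and $A\to\gamma/(1-e^{-\gamma})$, whereas $\mathcal P$ gives $A=1$. Universality of the moments also fails without losses. The bound on $\langle X_1\rangle-\gamma$ found above gives $\gamma=-\ln(1-R)+O(1)$ as $R\to1$, so $A\ge\gamma$ diverges. If waveguides that contain no slab are discarded, the term $n=0$ drops out of Eq.~(\ref{amp}), and Eq.~(\ref{sub}) shows that $A\to0$. In both cases $A$ leaves the interval (\ref{bounds}). For strong slabs, $\alpha$ and $\langle-\ln T\rangle$ therefore fix the bulk of the lossless distribution but not $\langle T\rangle$. This does not conflict with (I), since the samples that dominate $\langle T\rangle$ have probability of order $1/\xi$.

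{\it Summary and conclusions}.- We have obtained the transmission statistics of long L\'evy waveguides with absorption in the walls and in the scatterers. The distribution is fixed by $\alpha$, $\langle-\ln T\rangle$, and the two losses, and its moments are given by Eqs.~(\ref{cf}) and (\ref{main}). It contains the two-parameter distribution of Refs.~\cite{falceto,source} as the lossless case and accounts for the change of shape that a constant rescaling of $T$ misses. The highly transmitting samples obey the separate law (\ref{II}), which fixes the amplitude of $\langle T\rangle$ at any scattering strength.

Our results are asymptotic statements for one propagating mode and identical thin slabs. We have not estimated the rate at which $\delta(L)$ vanishes, and we have made no comparison with measured histograms. The two loss parameters can be measured independently, from an empty waveguide and from a single slab, so the distribution can be tested in existing microwave setups without fitting parameters.

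\end{document}
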